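\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{difficulty}[theorem]{The difficulty}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Polarized endomorphisms and Hilbert's tenth problem]
{Polarized endomorphisms of rational varieties and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

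\begin{abstract}
No algorithm decides whether a projective variety has a polarized endomorphism of degree $>1$. This holds already for rational fourfolds whose normalization is the blowup of $\PP^4$ at a point. In a flat family of such fourfolds over $\PP^1$, the set of parameters for which such an endomorphism exists can be any infinite recursively enumerable set of rational numbers. The varieties constructed are not normal.
\end{abstract}
\subjclass[2020]{14E20, 14M20, 11U05, 32H50}
\keywords{polarized endomorphism, rational variety, undecidability}
\maketitle

\section{Introduction}

The ground field is $\C$. A variety is reduced and irreducible, but need not be normal. An endomorphism $f$ of a projective variety $X$ is {\it polarized} if $f^*L\cong L^q$ for an ample line bundle $L$ and an integer $q\ge1$; its degree is then $q^{\dim X}$. Toric varieties and abelian varieties have polarized endomorphisms of degree $>1$. By Fakhruddin \cite[Corollary 2.2]{Fa}, polarized endomorphisms are exactly the restrictions of surjective endomorphisms of projective spaces to stable subvarieties. They are the natural setting for canonical heights and for the conjectures in \cite{Zs}. The basic geometric problem, raised in \cite[\S1]{Fa}, is to determine which varieties have one of degree $>1$.

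For normal $X$ the known results point to a short answer. Nakayama and D.-Q.~Zhang \cite{NZ} showed that the Kodaira dimension of $X$ is at most zero. Zhang \cite{Zh} made the minimal model program equivariant in dimensions $3$ and $4$, and deduced the rationality of smooth Fano threefolds with such an endomorphism. The program was extended to all dimensions in \cite{MZ}, and these Fano threefolds were shown to be toric in \cite{MZZ}. Recently, Yoshikawa \cite{Yo} proved that a normal $X$ is always of Calabi--Yau type, and Jiang and Luo \cite{JL} proved that a smooth rationally connected $X$ is toric if the endomorphism is Galois. Totally invariant subvarieties of projective space are now known to be linear \cite{LM}, \cite{MY}.

We show that for arbitrary projective varieties the problem has no effective answer. The main results are Theorems \ref{ThA}--\ref{ThC}.

\begin{theorem}\label{ThA}
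Fix $n\ge4$ and let $Y$ be the blowup of $\PP^n$ at a point. There is an algorithm which, given $F\in\Z[x_1,\dots,x_s]$, produces a projective variety $X$ with normalization $Y$ and one-dimensional singular locus, such that the following are equivalent.
\begin{itemize}
\item[(1)] $F$ has a zero in $\Q^s$.
\item[(2)] $X$ has a polarized endomorphism of degree $>1$.
\item[(3)] $X$ has a surjective endomorphism of degree $>1$.
\end{itemize}
Hence neither $(2)$ nor $(3)$ is decidable for rational projective $n$-folds.
\end{theorem}

The last sentence uses the recent negative solution of Hilbert's tenth problem over $\Q$ in \cite{OAI} and \cite{BB}; see \ref{conv}. The equivalence itself does not use it.

In a projective family defined over $\overline{\Q}$, one can list the rational parameters whose fibres satisfy (2), by searching through all morphisms. The next result says that an infinite set of such parameters is subject to no other restriction.

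\begin{theorem}\label{ThB}
Let $n$ and $Y$ be as above, and let $\Sigma\subset\Q$ be an infinite recursively enumerable set. Then there is a flat projective family $\mathcal X\to\PP^1$, all of whose fibres $X_t$ are varieties with normalization $Y$, such that for $t\in\PP^1(\C)$ the following are equivalent.
\begin{itemize}
\item[(1)] $t\in\Sigma$.
\item[(2)] $X_t$ has a polarized endomorphism of degree $>1$.
\item[(3)] $X_t$ has a surjective endomorphism of degree $>1$.
\end{itemize}
\end{theorem}

For instance, there is a family of rational fourfolds in which $X_t$ satisfies (2) exactly when $t$ is a prime number.

In higher dimension the singularities can be taken seminormal, and Hilbert's tenth problem over $\Z$ is enough. Thus the undecidability does not depend on the preprints \cite{OAI} and \cite{BB}.

\begin{theorem}\label{ThC}
Let $S$ be the del Pezzo surface of degree $6$. There is an algorithm which, given $F\in\Z[x_1,\dots,x_s]$, produces a seminormal projective variety $X$ with normalization $S\times\PP^7\times\PP^7$, such that the following are equivalent.
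\begin{itemize}
\item[(1)] $F$ has a zero in $\Z^s$.
\item[(2)] $X$ has a polarized endomorphism of degree $>1$.
\item[(3)] $X$ has a surjective endomorphism of degree $>1$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) The normalizations above are smooth toric Fano varieties, and have many polarized endomorphisms. What cannot be decided is whether one of them descends to $X$.

(2) The variety $Y$ cannot be replaced by $\PP^n$. Indeed, let $\nu:\PP^n\to X$ be the normalization and $\mu:X\to\PP^n$ a finite morphism of degree $>1$. Then $\nu\circ\mu$ is polarized by $\mu^*\OO(1)$.

(3) Every property lying between (2) and (3) in Theorem \ref{ThA} is undecidable as well. The existence of an int-amplified endomorphism is an example.
\end{remark}

\begin{difficulty}
We obtain $X$ by gluing subvarieties of its normalization. An endomorphism need only map the glued locus {\it into} itself. So it can induce morphisms between different components of that locus, and these morphisms serve as the unknowns of a Diophantine system.

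There are two obstacles. First, an endomorphism of the normalization may identify the glued points, and then it descends without any condition. We prevent this by gluing points on a totally invariant divisor to points off it. Second, iteration rescales the unknowns, while the polarization bounds them. So the equations which arise naturally are homogeneous and have a compact real locus. Proposition \ref{spheres} shows that linear equations on a product of spheres already capture all equations over $\Q$. To capture equations over $\Z$, we force one unknown to be a power of $2$ by means of Ritt's theorem on commuting rational functions.
\end{difficulty}

Non-normality is essential to our method. We do not settle whether a smooth Fano variety with a polarized endomorphism of degree $>1$ is rational \cite[Question 1.7]{Zh} or toric \cite[Question 4.4]{Fa}. We also leave the following open.

\begin{question}
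Is the existence of a polarized endomorphism of degree $>1$ decidable for normal projective varieties? Is it decidable for all projective varieties of dimension $\le3$?
\end{question}

\begin{remark}
The use of endomorphisms of an elliptic curve as integer unknowns goes back to Denef \cite{De}. Poonen \cite{Po1} proved that one cannot decide whether a variety has an automorphism taking a given point into a given subvariety. In our theorems the input is the variety alone. The encoding of polynomial equations by linear relations among unit vectors follows the idea of Kempe's linkages \cite{Ke}. For other undecidable problems in geometry and dynamics, see \cite{Po2} and \cite{Be}.
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions}
\end{setup}

As the input or output of an algorithm, a projective scheme is given by homogeneous equations over $\overline{\Q}$. Its endomorphisms may be defined over $\C$.

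A surjective endomorphism of a projective variety is finite and lifts to the normalization. Self-maps of reducible schemes are {\it not} assumed to be surjective. A self-map $\varphi$ of $V$ {\it preserves} a subset $R\subset V\times V$ if $(\varphi\times\varphi)(R)\subset R$.

We put $\omega=e^{2\pi i/3}$ and $K=\Q(\omega)\subset\C$. The coordinates on $\C^{2r}$ are $(a_1,b_1,\dots,a_r,b_r)$, and
$$\Sph_r:=\{z\in K^{2r}\ ;\ |a_j|^2+|b_j|^2=1\ \text{ for } 1\le j\le r\}.$$

For a ring $R$, a subset of $R^k$ is {\it Diophantine} if it is a coordinate projection of the set of $R$-solutions of a finite system of polynomial equations. Over $\Z$ or $\Q$, one equation suffices. We use three facts.
\begin{itemize}
\item[(D1)] Every recursively enumerable subset of $\Z^k$ is Diophantine over $\Z$. Hence no algorithm decides whether an integer polynomial has an integer zero (Davis, Putnam, Robinson, Matiyasevich; see \cite{Ma}).
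\item[(D2)] No algorithm decides whether an integer polynomial, in any number of variables, has a rational zero \cite[Theorem 1.1]{OAI}.
\item[(D3)] $\Z$ is Diophantine over $\Q$ \cite[Theorem A]{BB}.
\end{itemize}
Note that (D2) also follows from (D1) and (D3). We need (D2) only for the last sentence of Theorem \ref{ThA}, and (D3) only for Theorem \ref{ThB}.

\begin{setup}\label{pinch}
{\bf Pinching}
\end{setup}

Let $Y$ be a reduced projective scheme and $Z\subset Y$ a nowhere dense closed subscheme. Let $\pi:Z\to W$ be a finite morphism to a projective scheme, with $\OO_W\to\pi_*\OO_Z$ injective. By Ferrand \cite[Th\'eor\`eme 5.4]{Fe}, the pushout $X=Y\sqcup_ZW$ exists as a scheme and has the following properties. The map $\nu:Y\to X$ is finite and surjective, $W\to X$ is a closed immersion, $\nu^{-1}(W)=Z$, and $\nu$ is an isomorphism over $X\setminus W$. There is an exact sequence
\begin{equation}\label{exact}
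0\to\OO_X\to\nu_*\OO_Y\to\pi_*\OO_Z/\OO_W\to0.
\end{equation}
Thus $X$ is reduced. It is of finite type by the Artin--Tate lemma, and it is proper because $Y$ is. If $Y$ is a normal variety, then $X$ is a variety with normalization $Y$. We call $X$ the {\it pinching} of $Y$ along $\pi$.

Line bundles on $X$ are equivalent to triples $(L_Y,L_W,\theta)$, where $L_Y$ and $L_W$ are line bundles on $Y$ and $W$, and $\theta:L_Y|_Z\to\pi^*L_W$ is an isomorphism \cite[Th\'eor\`eme 2.2]{Fe}. Such a line bundle is ample if $L_Y$ is.

\begin{lemma}\label{eff}
Suppose that $Y$, $\pi$ and a triple $L=(L_Y,L_W,\theta)$ with $L_Y$ ample are given explicitly over $\overline{\Q}$. Then one can compute a projective embedding of $X$.
\end{lemma}

\begin{proof}
The space $H^0(X,L^k)$ consists of the sections of $L_Y^k$ whose restriction to $Z$ comes from $W$, so it is computed by linear algebra. For $k=1,2,\dots$, test whether these sections have a common zero on $Y$. If they have none, compute the image $X_k$ of $Y$ under the morphism they define.

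The induced morphism $\rho:X\to X_k$ is finite, and $\OO_{X_k}\to\rho_*\OO_X$ is injective. So $\rho$ is an isomorphism exactly when the two sheaves have the same Hilbert polynomial. This can be tested, since \eqref{exact} gives
$$\chi(X,L^m)=\chi(Y,L_Y^m)-\chi(Z,L_Y^m|_Z)+\chi(W,L_W^m).$$
The test succeeds as soon as $L^k$ is very ample.
\end{proof}

\begin{lemma}\label{pol}
In $\ref{pinch}$, assume that $Y$ is a variety and $Z$ is reduced. Let $f_Y$ and $f_W$ be self-maps of $Y$ and $W$ such that $f_Y(Z)\subset Z$ and $\pi\circ f_Y|_Z=f_W\circ\pi$. Suppose that $L_Y$ is ample, that $L_Y|_Z\cong\pi^*L_W$, and that
$$f_Y^*L_Y\cong L_Y^q,\qquad f_W^*L_W\cong L_W^q$$
for some $q\ge2$. Then $f_Y$ descends to a polarized endomorphism $f$ of $X$ of degree $>1$.
\end{lemma}

\begin{proof}
The map $f$ exists because $X$ is a pushout. Fix the two displayed isomorphisms, choose $\theta$, and put $L=(L_Y,L_W,\theta)$. Then $f^*L\cong(L_Y^q,L_W^q,c\,\theta^q)$ for an element $c$ of the torus $T=H^0(Z,\OO_Z^*)=(\C^*)^{\pi_0(Z)}$.

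Replacing $\theta$ by $t\theta$ with $t\in T$ multiplies $c$ by $(f_Y^*t)\,t^{-q}$. The homomorphism $t\mapsto(f_Y^*t)\,t^{-q}$ has matrix $P-qI$, where $P$ is the matrix of a self-map of the finite set $\pi_0(Z)$. The eigenvalues of $P$ have modulus $\le1$, so this homomorphism is surjective. Hence we can make $c=1$, and then $f^*L\cong L^q$.
\end{proof}

The next lemma is essentially \cite[Proposition 2.1]{Fa}; see also \cite{BS}. We include a proof, because our $V$ is reducible and $\varphi$ is not surjective.

\begin{lemma}\label{ext}
Let $V\subset\PP^N$ be a closed subscheme and $\varphi:V\to V$ a morphism with $\varphi^*\OO_V(1)\cong\OO_V(q)$, where $q\ge2$. Then for all large $k$, the iterate $\varphi^k$ extends to an endomorphism of $\PP^N$ given by forms of degree $q^k$.
\end{lemma}

\begin{proof}
For large $k$, the sheaf $\mathcal I_V(q^k)$ is globally generated and has no $H^1$. So the $N+1$ sections defining $\varphi^k$ lift to forms of degree $q^k$. The tuples of lifts form an affine space, and no tuple has a common zero on $V$. For a point outside $V$, the tuples vanishing at that point form an affine subspace of codimension $N+1$. Hence a general tuple has no common zero.
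\end{proof}

\begin{lemma}\label{Y}
We have:
\begin{itemize}
\item[(1)] Let $Y$ be the blowup of $\PP^n$ $(n\ge2)$ at a point, with exceptional divisor $D$. For every surjective endomorphism $f$ of $Y$ there is an integer $q\ge1$ such that $f^*|\Pic(Y)=q\,\id$. Moreover $f^{-1}(D)=D$.
\item[(2)] Let $S$ be the del Pezzo surface of degree $6$, with its hexagon of $(-1)$-curves $D_k$ $(k\in\Z/6)$. Every surjective endomorphism $f$ of $S\times\PP^7\times\PP^7$ has an iterate of the form $h\times\Phi_1\times\Phi_2$, where $h^*|\Pic(S)$ is a scalar and $h^{-1}(D_k)=D_k$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $f^*$ is an automorphism of the effective cone and of the nef cone.

(1) Let $H$ be the pullback of a hyperplane. The effective cone is spanned by $D$ and $H-D$, and the nef cone by $H$ and $H-D$. So $f^*$ fixes each of these three rays, and is a scalar $q$. Since $|qD|$ has only one member, $f^*D=qD$.

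(2) Write $D_k$ also for its pullback to the product. The extremal rays of the effective cone are spanned by the $D_k$ and the two hyperplane classes. After iterating, $f^*$ fixes each ray. As in (1), $f^*D_k=m_kD_k$ as divisors.

Apply $f^*$ to the relation $D_k+D_{k+1}\sim D_{k+3}+D_{k+4}$, and intersect with the curve $D_k\times\{\text{point}\}$. This gives $m_k=m_{k+1}$. So for each of the three projections $p$, and each ample class $A$ on its target, $f^*p^*A$ is a multiple of $p^*A$. Hence $p\circ f$ is constant on the fibres of $p$, and $f$ is a product.
\end{proof}

\begin{setup}\label{curves}
{\bf Two curves}
\end{setup}

Let $E$ be the elliptic curve $y^2=x^3+1$, with origin $o$ and differential $\eta=dx/y$. We identify its endomorphism ring with $\Z[\omega]$, so that $[m]^*\eta=m\eta$ and $\deg[m]=|m|^2$.

Let $C$ be the smooth projective curve $y^2=x^6+1$ of genus two. It has two morphisms of degree two to $E$:
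$$p_1(x,y)=(x^2,y),\qquad p_2(x,y)=(x^{-2},x^{-3}y).$$
Put $\eta_1=p_1^*\eta=2x\,dx/y$ and $\eta_2=p_2^*\eta=-2\,dx/y$. Fix a point $c_1\in C$ over $x=\infty$ and a point $c_2\in C$ over $x=0$. Then
\begin{equation}\label{van}
\eta_1(c_1)\ne0,\qquad \eta_2(c_1)=0,\qquad \eta_1(c_2)=0,\qquad \eta_2(c_2)\ne0.
\end{equation}
Each $p_i(c_k)$ is $o$ or $(0,\pm1)$, and so is killed by $3$.

\begin{lemma}\label{genus2}
We have:
\begin{itemize}
\item[(1)] If $\psi:C\to E$ is a morphism, then $\psi^*\eta=a\eta_1+b\eta_2$ with $a,b\in K$, and $\deg\psi=2(|a|^2+|b|^2)$.
\item[(2)] If $\psi=[a]\circ p_1+[b]\circ p_2$ with $a,b\in\Z[\omega]$, then $\psi^*\OO_E(2o)\cong\OO_C(2K_C)^{|a|^2+|b|^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\eta_1,\eta_2$ form a basis of $H^0(C,K_C)$, the map $(p_1,p_2)$ induces an isogeny from the Jacobian of $C$ to $E^2$. Hence $a,b\in K$. The involution $x\mapsto-x$ fixes $\eta_1$ and negates $\eta_2$, so $\int_C\eta_1\wedge\overline{\eta}_2=0$. Integrating $\psi^*(\eta\wedge\overline\eta)$ now gives the degree.

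(2) The hyperelliptic involution changes $\psi$ to $-\psi$. So $x\circ\psi:C\to\PP^1$ is the composite of the canonical map $C\to\PP^1$ and a self-map of $\PP^1$ of degree $\deg\psi$. Since $\OO_E(2o)=x^*\OO(1)$, we get $\psi^*\OO_E(2o)\cong\OO_C(K_C)^{\deg\psi}$. Now apply (1).
\end{proof}

\section{Proof of Theorems}

We attach a variety $X(U)$ to each linear subspace $U\subset\C^{2r}$. Theorems \ref{ThA} and \ref{ThB} will follow from Theorem \ref{ThU} and Proposition \ref{spheres}. Theorem \ref{ThC} needs a different construction and is proved last.

\begin{setup}\label{XU}
{\bf The variety $X(U)$}
\end{setup}

Let $\widetilde A=C_1\sqcup\dots\sqcup C_r$ be a disjoint union of copies of $C$. It has $2r$ marked points, namely $c_1$ and $c_2$ on each copy. Let $Z_0\subset\widetilde A$ be the subscheme which has length two at each marked point. Trivialize the cotangent line at $c_i$ by $\eta_i$. Recording the values and the differentials of a function gives
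$$H^0(\OO_{Z_0})=\C^{2r}\oplus\C^{2r}\varepsilon,\qquad\varepsilon^2=0.$$
This ring contains the subring $\C\oplus U\varepsilon$, with $\C$ embedded diagonally. Let $A$ be the pinching of $\widetilde A$ along $Z_0\to\Spec(\C\oplus U\varepsilon)$. It is a connected reduced projective curve with one singular point.

A function near the marked points descends to $A$ exactly when its $2r$ values agree and its vector of differentials lies in $U$. Together with \eqref{van}, this gives:

\begin{itemize}
\item[$(*)$] {\it Let $\psi_j:C_j\to E$ be morphisms with $\psi_j^*\eta=a_j\eta_1+b_j\eta_2$. They descend to a morphism $A\to E$ if and only if all marked points have the same image and $(a_1,b_1,\dots,a_r,b_r)\in U$.}
\end{itemize}

The map $\Pic(A)\to\Pic(\widetilde A)$ is surjective. Its kernel is a quotient of $H^0(\OO_{Z_0}^*)$, and so is divisible.

Put $W=E\sqcup A$, and let $V=E\sqcup\widetilde A$ be its normalization. Let $M$ be the line bundle on $V$ equal to $\OO_E(2o)$ on $E$ and to $\OO_C(2K_C)$ on each $C_j$. Then $M^2$ is very ample.

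Let $n\ge4$, and let $V',V''$ be two copies of $V$. Choosing $n$ general sections, we embed the smooth curve $V'\sqcup V''$ in $\PP^{n-1}$ so that
$$\OO(1)|_{V'}\cong M^4,\qquad \OO(1)|_{V''}\cong M^2.$$
This embedding does not depend on $U$, and one can find it over $\overline\Q$ by trial.

Let $Y\subset\PP^n\times\PP^{n-1}$ be the blowup of $\PP^n$ at $[0:\dots:0:1]$. The exceptional divisor $D$ and the divisor $D_\infty=\{x_n=0\}$ are disjoint sections of $Y\to\PP^{n-1}$. We place $V'$ in $D$ and $V''$ in $D_\infty$, and put $Z=V'\sqcup V''\subset Y$. Let $\pi:Z\to W$ be the normalization map on each copy, and define
$$X(U):=Y\sqcup_ZW.$$

The ample line bundle $L_Y=\OO(1,1)|_Y$ restricts to $\OO(1)$ on $D$ and to $\OO(2)$ on $D_\infty$. So it restricts to $M^4$ on both $V'$ and $V''$. Thus $L_Y|_Z$ is a pullback from $W$, and $L_Y$ descends to an ample line bundle $L$ on $X(U)$. Hence $X(U)$ is a projective variety with normalization $\nu:Y\to X(U)$. Its singular locus is $W$, which is also the set of points with more than one preimage in $Y$.

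\begin{theorem}\label{ThU}
For every linear subspace $U\subset\C^{2r}$, the following are equivalent.
\begin{itemize}
\item[(1)] $U\cap\Sph_r\ne\emptyset$.
\item[(2)] $X(U)$ has a polarized endomorphism of degree $>1$.
\item[(3)] $X(U)$ has a surjective endomorphism of degree $>1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (2) implies (3).

$(3)\Rightarrow(1)$. Let $f$ be a surjective endomorphism of degree $>1$, and $f_Y$ its lift to $Y$. By Lemma \ref{Y}~(1), $f_Y^{-1}(D)=D$ and $f_Y^*L_Y\cong L_Y^q$ with $q\ge2$.

A point $w\in W$ has a preimage $y'\in D$ and a preimage $y''\notin D$. Then $f_Y(y')\in D$ and $f_Y(y'')\notin D$ are distinct preimages of $f(w)$. Hence $f(W)\subset W$. Since $W$ is reduced, $f$ restricts to a finite morphism $W\to W$. This lifts to $\psi:V\to V$. As $L$ pulls back to $M^4$ on $V$, we have
\begin{equation}\label{degree}
\deg(\psi^*M|_B)=q\deg(M|_B)\quad\text{for every component $B$ of $V$.}
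\end{equation}

If $\psi^k(B)=B$ for some $k\ge1$, then $B$ has a self-map of degree $q^k>1$, so $B=E$. After replacing $f$ by an iterate, we may therefore assume that $\psi(V)=E$. Then $\psi|_E$ is the composite of some $[m]$ and a translation, and \eqref{degree} gives $|m|^2=q$.

Put $\psi_j=\psi|_{C_j}$ and write $\psi_j^*\eta=a_j\eta_1+b_j\eta_2$. By \eqref{degree}, $2\deg\psi_j=4q$. By Lemma \ref{genus2}~(1), $a_j,b_j\in K$ and $|a_j|^2+|b_j|^2=q$. The $\psi_j$ descend to $A$, so $z=(a_1,b_1,\dots,a_r,b_r)$ lies in $U$ by $(*)$. Thus $z/m\in U\cap\Sph_r$.

$(1)\Rightarrow(2)$. Let $(a_1,b_1,\dots,a_r,b_r)\in U\cap\Sph_r$. Choose an integer $m\ge2$ such that all $ma_j$ and $mb_j$ lie in $3\Z[\omega]$, and put $q=m^2$. Define $\psi:V\to E\subset V$ by
$$\psi|_E=[m],\qquad\psi|_{C_j}=[ma_j]\circ p_1+[mb_j]\circ p_2.$$
Every marked point is sent to $o$. By $(*)$, $\psi$ descends to a morphism $f_W:W\to E\subset W$. By Lemma \ref{genus2}~(2), $\psi^*M\cong M^q$.

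Choose $L_W\in\Pic(W)$ with pullback $M^4$ on $V$. The line bundle $f_W^*L_W\otimes L_W^{-q}$ is trivial on $E$, and its restriction to $A$ lies in the divisible kernel of $\Pic(A)\to\Pic(\widetilde A)$. We twist $L_W|_A$ by a $q$-th root of this restriction, taken in that kernel. The twist does not change $f_W^*L_W$, because $f_W(W)=E$. So now $f_W^*L_W\cong L_W^q$.

Apply Lemma \ref{ext} to the self-map $\psi\sqcup\psi$ of $V'\sqcup V''\subset\PP^{n-1}$. After replacing $\psi$, $f_W$ and $q$ by their $k$-th powers, this self-map extends to an endomorphism $\Phi=[\Phi_0:\dots:\Phi_{n-1}]$ of $\PP^{n-1}$ given by forms of degree $q$. The endomorphism
$$[\Phi_0:\dots:\Phi_{n-1}:x_n^q]\times\Phi$$
of $\PP^n\times\PP^{n-1}$ restricts to an endomorphism $f_Y$ of $Y$ with $f_Y^*L_Y\cong L_Y^q$. It acts as $\Phi$ on both $D$ and $D_\infty$. Hence $f_Y(Z)\subset Z$ and $\pi\circ f_Y|_Z=f_W\circ\pi$. Now (2) follows from Lemma \ref{pol}.
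\end{proof}

We turn to the arithmetic of condition (1). Put
$$\kappa(t)=\frac{1+\omega t}{1+\overline\omega t},\qquad T=\{u\in K\ ;\ |u|=1\}.$$
The M\"obius transformation $\kappa$ maps $\PP^1(\R)$ onto the unit circle, and $\PP^1(K)$ onto itself. So it maps $\PP^1(\Q)$ bijectively onto $T$.

\begin{proposition}\label{spheres}
Given $F\in\Z[x_1,\dots,x_s]$ with $s\ge1$, one can compute an integer $r\ge2$ and a linear subspace $U\subset\C^{2r}$, defined over $K$, such that $b_1=b_2=0$ on $U$ and
$$\{a_2/a_1\ ;\ z\in U\cap\Sph_r\}=\{\kappa(x_1)\ ;\ x\in\Q^s,\ F(x)=0\}.$$
\end{proposition}

\begin{proof}
{\bf Step 1}. We pass to a projective system by a known device; see \cite[Chapter 7]{Ma}. Let $F^h(x_0,\dots,x_s)$ be the homogenization of $F$. Put $N=s+6$, and write $\alpha,\beta,y_1,\dots,y_4$ for the last six coordinates $x_{s+1},\dots,x_N$ of $\PP^N$. Define $P\subset\PP^N$ by
$$F^h=0,\qquad\alpha^2-2\beta^2=x_0^2,\qquad x_1^2+\dots+x_s^2+y_1^2+\dots+y_4^2=\alpha^2.$$
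A rational point of $P$ has $x_0\ne0$, since otherwise $\alpha=\beta=0$ and then all coordinates vanish. So it gives a rational zero of $F$. Conversely, every rational zero of $F$ extends to a rational point of $P$ with $x_0=1$: take a large solution of Pell's equation, and apply the four squares theorem.

{\bf Step 2}. We pass to a product of lines. Let $k=\binom{N+1}{2}$. Let $\Lambda\subset(\PP^1)^k$ be the closure of the image of the torus of $\PP^N$ under $x\mapsto(x_j/x_i)_{i<j}$. Let $\Lambda_i\subset\Lambda$ be the open set on which all the $x_j/x_i$ $(j\ne i)$ are finite.

The $\Lambda_i$ cover $\Lambda$. Indeed, a point of $\Lambda$ is the limit of an arc $x(t)$ in the torus, and it lies in $\Lambda_i$ if $x_i(t)$ has minimal order. The maps $[x_0/x_i:\dots:x_N/x_i]$ on the $\Lambda_i$ therefore glue to a morphism $\rho:\Lambda\to\PP^N$ over $\Q$. It is surjective on rational points: replace the zero coordinates of a given point by $t$, and take the limit in $\Lambda$ as $t\to0$.

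Equations for $\rho^{-1}(P)\subset(\PP^1)^k$ are computable by elimination. Applying $\kappa$ in each coordinate, we obtain polynomials $G_1,\dots,G_e\in K[u_1,\dots,u_k]$ whose common zeros in $T^k$ correspond to the rational points of $\rho^{-1}(P)$. Let $u_1$ correspond to $x_1/x_0$. By Step 1, the values of $u_1$ at these zeros are exactly the numbers $\kappa(x_1)$, where $x$ is a rational zero of $F$.

{\bf Step 3}. Introduce one unknown $u_i\in T$ for each monomial in $u_1,\dots,u_k$ of degree at most $\max(1,\deg G_1,\dots,\deg G_e)$. Let $u_0$ stand for the monomial $1$. The equations $G_1=\dots=G_e=0$ become homogeneous linear equations. We add the equation
\begin{equation}\label{mult}
u_iu_j=u_0u_l
\end{equation}
whenever the $l$-th monomial is the product of the $i$-th and the $j$-th. The solutions of the new system are the vectors of monomials of the old solutions, multiplied by an arbitrary $u_0\in T$.

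For unknowns in $T$ and $\zeta\in\{1,\omega\}$, we have
$$\Bigl|\frac{u_i+\zeta u_0}{2}\Bigr|^2+\Bigl|\frac{u_l-\zeta u_j}{2}\Bigr|^2
=1+\frac12\operatorname{Re}\bigl(\overline\zeta\,(u_i\overline u_0-u_l\overline u_j)\bigr).$$
So \eqref{mult} holds if and only if the left side equals $1$ for both values of $\zeta$.

Now list the pairs $(u_0,0),(u_1,0),\dots$, one for each unknown. After them, list the pairs
$$\bigl((u_i+\zeta u_0)/2,\ (u_l-\zeta u_j)/2\bigr),$$
one for each equation \eqref{mult} and each $\zeta$. Let $r$ be the length of the list. Let $U\subset\C^{2r}$ be the set of values of the list, as $(u_i)$ runs over the complex solutions of the linear equations. Then $U\cap\Sph_r$ corresponds bijectively to the set of solutions of the new system in $T$, and $a_2/a_1=u_1/u_0$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

Take $U$ from Proposition \ref{spheres} and put $X=X(U)$. By Lemma \ref{eff}, we can compute equations for $A$ and then for $X$. The equivalence follows from Theorem \ref{ThU}, and the last assertion from (D2). This proves Theorem \ref{ThA}.

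\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

The set of pairs $(a,b)\in\Z^2$ with $b\ne0$ and $a/b\in\Sigma$ is recursively enumerable. By (D1) and (D3), there is an $F\in\Z[x_1,\dots,x_s]$ such that $\Sigma$ is the set of first coordinates of the rational zeros of $F$.

Take $U$ from Proposition \ref{spheres}. Since $\Sigma$ has at least two elements, the linear forms $a_1$ and $a_2$ are independent on $U$. So the subspaces
$$U_t=\{z\in U\ ;\ a_2=\kappa(t)a_1\},\qquad t\in\PP^1(\C),$$
are hyperplanes of $U$; when $\kappa(t)=\infty$, the equation means $a_1=0$. They are the fibres of a subbundle $\mathcal U\subset\OO_{\PP^1}^{2r}$. By Proposition \ref{spheres}, $U_t$ meets $\Sph_r$ if and only if $t\in\Sigma$. In view of Theorem \ref{ThU}, it remains to put the $X(U_t)$ into a flat projective family.

Let $\mathcal A$ be the pinching of $\widetilde A\times\PP^1$ along
$$Z_0\times\PP^1\to\Spec_{\PP^1}(\OO_{\PP^1}\oplus\mathcal U\varepsilon).$$
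The last term of \eqref{exact} is here locally free over $\PP^1$. So $\mathcal A$ is flat over $\PP^1$, and \eqref{exact} stays exact on every fibre. The fibre over $t$ is therefore the curve $A$ attached to $U_t$.

Put $\mathcal W=(E\times\PP^1)\sqcup\mathcal A$, and let $\mathcal X$ be the pinching of $Y\times\PP^1$ along $Z\times\PP^1\to\mathcal W$. The last term of \eqref{exact} is now isomorphic to $\OO_{V\times\PP^1}\oplus(\OO_{V\times\PP^1}/\OO_{\mathcal W})$, which is flat over $\PP^1$. So $\mathcal X$ is flat over $\PP^1$, with fibres $X(U_t)$.

A trivialization of $M|_{Z_0}$ makes $M^4\boxtimes\OO(1)$ descend to $\mathcal W$. Then $L_Y\boxtimes\OO(1)$ descends to $\mathcal X$. Thus $\mathcal W$ and $\mathcal X$ are projective. This proves Theorem \ref{ThB}.

\begin{setup}
{\bf Proof of Theorem \ref{ThC}}
\end{setup}

By a {\it vector system} we mean a finite set of conditions on unknowns $v_1,\dots,v_r\in\Z^2$. Each condition is attached to a pair $(i,j)$, possibly with $i=j$. It is either a homogeneous linear equation $\lambda(v_i,v_j)=0$ with integer coefficients, or the equation $|v_i|^2=|v_j|^2$ for the Euclidean norm.

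\begin{claim}\label{c1}
From $F$ one can compute a vector system with the following properties.
\begin{itemize}
\item[(1)] If $F$ has an integer zero, then the system has a solution with $v_1=(1,1)$.
\item[(2)] If the system has a solution with $|v_1|^2$ a power of $2$, then $F$ has an integer zero.
\end{itemize}
\end{claim}

\begin{proof}
Following an idea of J.~Robinson (cf.\ \cite{Ro}), we add to $F=0$ the equations
$$7x_i^2+2=y_{i1}^2+y_{i2}^2+y_{i3}^2\qquad(1\le i\le s).$$
If $x_i\in\Z$, the left side is $1$, $2$ or $6$ modulo $8$, so it is a sum of three integer squares. If $x_i\in\Z[1/2]\setminus\Z$, the left side is $4^{-k}$ times an integer congruent to $7$ modulo $8$, so it is not a sum of three rational squares. Thus an integer zero of $F$ extends to an integer solution of the enlarged system, and a solution in $\Z[1/2]$ gives an integer zero of $F$.

Introduce unknowns for the intermediate results of the arithmetic operations. The system then consists of $z_0=1$ and homogeneous equations of the forms
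$$z_a+z_b=z_c,\qquad z_az_b=z_cz_0.$$
Take $v_1=(z_0,z_0)$, a vector $(z_a,0)$ for each unknown, and a vector $(z_a,z_b)$ for each equation. For an equation of the second form, take also the vectors
$$(z_c,z_0),\qquad(z_a+z_b,\ z_c-z_0),\qquad(z_a-z_b,\ z_c+z_0).$$
The shapes of these vectors, and the equations of the first form, are expressed by linear equations involving at most two vectors each. An equation of the second form says that the last two displayed vectors have the same norm. Omitting $z_0=1$, we obtain a vector system which satisfies (1).

If $|v_1|^2=2z_0^2$ is a power of $2$, then $z_0$ is a unit of $\Z[1/2]$. Dividing by $z_0$ gives (2).
\end{proof}

Let $E_0$ be the elliptic curve $y^2+y=x^3-x$, with origin $o$. It has no complex multiplication, and the point $e=(0,0)$ has infinite order. Put $g(w)=w^2+w$.

By Ritt \cite{Ri}, two commuting rational functions of degree $\ge2$ have a common iterate, unless each is conjugate to a power map, a Chebyshev polynomial up to sign, or a Latt\`es map. In these exceptional cases all critical orbits are finite. The orbit of the critical point $-1/2$ of $g$ is strictly increasing. Hence {\it the degree of a non-constant rational function commuting with $g$ is a power of $2$}.

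For the vector system of Claim \ref{c1}, we now let $V$ be the disjoint union of
$$A_i=E_0\ \ (0\le i\le r),\qquad B_0=\PP^1\times\PP^1,\qquad B_i=E_0^2\times\PP^1\ \ (1\le i\le r).$$
We write points of $B_0$ as $(w,\sigma)$, and points of $B_i$ $(i\ge1)$ as $(p,\sigma)$. Let $M$ be the ample line bundle on $V$ which is, on each component, the exterior product of $\OO(o)$ on the factors $E_0$ and $\OO(1)$ on the factors $\PP^1$.

We define three closed subsets of $V\times V$. The first two are
\begin{align*}
R_1&=\{(o,e)\in A_0\times A_0\}\ \cup\ \{w=\infty,\ w'=0\text{ in }B_0\times B_0\},\\
R_2&=\bigcup_{0\le i<r}\bigl((A_i\times A_{i+1})\cup(B_i\times B_{i+1})\bigr),
\end{align*}
where a prime marks the coordinates of the second factor. The set $R_3$ is the union of the following pieces:
\begin{itemize}
\item $\{x'=g(x)\}\subset A_0\times A_0$ and $\{w'=g(w)\}\subset B_0\times B_0$;
\item the diagonal of $A_0\times A_1$ and $\{\sigma=\sigma'\}\subset B_0\times B_1$;
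\item for $1\le i,j\le r$, the diagonal of $A_i\times A_j$ and the subset of $B_i\times B_j$ cut out by the conditions attached to $(i,j)$. Here $\lambda(v_i,v_j)=0$ is read as $\lambda(p,p')=o$ in $E_0$, and $|v_i|^2=|v_j|^2$ is read as $\sigma=\sigma'$.
\end{itemize}

\begin{claim}\label{c2}
We have:
\begin{itemize}
\item[(1)] If $F$ has an integer zero, then there are $q\ge2$ and a self-map $\varphi$ of $V$ which preserves $R_1,R_2,R_3$, satisfies $\varphi^*M\cong M^q$, and sends $(\infty,\sigma)\in B_0$ to $(\infty,\sigma^q)\in B_0$.
\item[(2)] If a self-map $\varphi$ of $V$ preserves $R_1,R_2,R_3$, and $\varphi^*M$ is numerically equivalent to $M^q$ for some $q\ge2$, then $F$ has an integer zero.
\end{itemize}
\end{claim}

\begin{proof}
(1) Take a solution with $v_1=(1,1)$. Choose $q=4^k$ with $q\ge|v_i|^2+2$ for all $i$. For each $d\ge2$, fix a function $\tau_d:E_0\to\PP^1$ with polar divisor $d\cdot o$. Define $\varphi$ by
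\begin{align*}
B_0\to B_0&:\ (w,\sigma)\mapsto(g^{\circ2k}(w),\sigma^q),&
A_0\to B_0&:\ a\mapsto(x(a),\tau_{q-2}(a)),\\
B_i\to B_i&:\ (p,\sigma)\mapsto(2^kp,\sigma^q),&
A_i\to B_i&:\ a\mapsto(v_ia,\tau_{q-|v_i|^2}(a)).
\end{align*}
Since $[m]^*\OO(o)\cong\OO(o)^{m^2}$ for all $m\in\Z$, we have $\varphi^*M\cong M^q$. The set $R_1$ is preserved because $x(o)=\infty$, $x(e)=0$, and $g$ fixes $\infty$ and $0$. The set $R_2$ is clearly preserved. The set $R_3$ is preserved because the $v_i$ solve the system and $|v_1|^2=2$.

(2) Since $R_1$ is preserved, $\varphi(A_0)$ lies in $A_0$ or in $B_0$. In the first case $\varphi$ fixes $o$ and $e$. Then $\varphi|_{A_0}$ is the identity, which contradicts $q\ge2$. So $\varphi(A_0)\subset B_0$. Since $R_2$ is preserved, induction gives $\varphi(A_i)\subset B_i$ for all $i$.

Write $\varphi|_{A_0}=(w_0,\sigma_0)$. For $i\ge1$ and $a\in A_i$, write $\varphi(a)=(v_ia+t_i,\sigma_i(a))$ with $v_i\in\Z^2$ and $t_i\in E_0^2$. Taking the degree of $\varphi^*M$ on these curves gives
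$$\deg w_0+\deg\sigma_0=q=|v_i|^2+\deg\sigma_i.$$
Since $R_3$ is preserved, the $v_i$ satisfy the linear conditions, $\sigma_i=\sigma_j$ whenever the norm condition is attached to $(i,j)$, and $\sigma_0=\sigma_1$. Hence the $v_i$ solve the vector system, and $|v_1|^2=\deg w_0$.

Moreover, $w_0(a')=g(w_0(a))$ whenever $x(a')=g(x(a))$. Every $a'$ admits such an $a$, and the same $a$ serves for $-a'$. So $w_0$ is even. Thus $w_0=\rho\circ x$ for a self-map $\rho$ of $\PP^1$, and $\rho\circ g=g\circ\rho$. Since $R_1$ is preserved, $w_0(o)=\infty$ and $w_0(e)=0$, so $\rho$ is not constant. Therefore $|v_1|^2=2\deg\rho$ is a power of $2$, and Claim \ref{c1}~(2) applies.
\end{proof}

We now construct $X$. As $V$ is smooth of dimension $3$, eight general sections of $M^3$ embed it in $\PP^7$. Put $P=\PP^7\times\PP^7$ and $Y=S\times P$. We regard $R_1,R_2,R_3$ as subsets of $P$, and let $R_4\subset P$ be the diagonal.

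View $S$ as a toric surface, and let $y_0,\dots,y_4$ be five vertices of its hexagon. Let $\gamma:\PP^1\to S$ extend the one-parameter subgroup belonging to a ray of the fan. Its image contains no vertex, and $\gamma(0)$ and $\gamma(\infty)$ lie on opposite sides of the hexagon. Let $\ell(\sigma)=(\infty,\sigma)\in B_0$. Let $\Gamma\cong\PP^1$ be the curve in $Y$ parametrized by $\Gamma(\sigma)=(\gamma(\sigma),\ell(\sigma),\ell(\sigma))$. With reduced structures, put
$$Z=(\{y_0\}\times P)\ \sqcup\ \bigsqcup_{i=1}^4(\{y_i\}\times R_i)\ \sqcup\ \Gamma,\qquad W=P\sqcup\PP^1.$$
Let $\pi:Z\to W$ be the projection to $P$ on the first five pieces, and $\Gamma(\sigma)\mapsto\sigma+\sigma^{-1}\in\PP^1$ on the last. Define $X=Y\sqcup_ZW$.

The ample line bundle $L_Y=\OO_S(-2K_S)\boxtimes\OO(2,2)$ has even degree on $\Gamma$. So $L_Y|_Z\cong\pi^*L_W$ for a line bundle $L_W$ with $L_W|_P=\OO(2,2)$. Hence $X$ is projective, and it is computable by Lemma \ref{eff}. A local section of $\nu_*\OO_Y$ which is constant on the fibres of $\nu$ restricts on $Z$ to a pullback from $W$, so it lies in $\OO_X$. Thus $X$ is seminormal.

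Suppose that $F$ has an integer zero, and take $\varphi$ from Claim \ref{c2}~(1). By Lemma \ref{ext}, after iterating we may assume that $\varphi$ extends to an endomorphism $\Phi$ of $\PP^7$ given by forms of degree $q$. Let $h$ be the $q$-th power map of the toric surface $S$, and put $f_Y=h\times\Phi\times\Phi$. Then $f_Y$ maps each piece of $Z$ into itself, and sends $\Gamma(\sigma)$ to $\Gamma(\sigma^q)$. Let $f_W$ be $\Phi\times\Phi$ on $P$, and the Chebyshev map $\sigma+\sigma^{-1}\mapsto\sigma^q+\sigma^{-q}$ on $\PP^1$. Lemma \ref{pol} gives a polarized endomorphism of $X$ of degree $>1$.

Conversely, let $f$ be a surjective endomorphism of $X$ of degree $>1$. After iterating, its lift is $f_Y=h\times\Phi_1\times\Phi_2$ as in Lemma \ref{Y}~(2), say with $h^*|\Pic(S)=m\,\id$. In particular $h$ fixes every $y_i$. We use the following observation twice: if two points of $Y$ have the same image in $X$ but distinct images under $f_Y$, then the latter images lie in $Z$.

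First apply it to $(y_0,z)$ and $(y_i,z)$ for $z\in R_i$. We get $(\Phi_1\times\Phi_2)(R_i)\subset R_i$. For $i=4$ this says that $\Phi_1=\Phi_2=:\Phi$. For $i=2$ it then gives $\Phi(V)\subset V$, since every point of $V$ is a coordinate of a point of $R_2$. Let $q$ be the degree of the forms defining $\Phi$.

Next apply it to $\Gamma(\sigma)$ and $\Gamma(\sigma^{-1})$. For $\sigma=0$, their images under $f_Y$ lie over opposite sides of the hexagon. So the images are distinct for general $\sigma$, and $f_Y(\Gamma)\subset Z$. The projection of $f_Y(\Gamma)$ to $S$ is a curve, so $f_Y(\Gamma)=\Gamma$. Computing the degree of $f_Y|_\Gamma$ with an ample class on $S$, and then with one on $P$, gives $m=q$.

Hence $\deg f=q^{16}$, and $q\ge2$. The self-map $\varphi=\Phi|_V$ preserves $R_1,R_2,R_3$ and satisfies $\varphi^*M^3\cong M^{3q}$. By Claim \ref{c2}~(2), $F$ has an integer zero. This proves Theorem \ref{ThC}.

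\begin{thebibliography}{MZZ}

\bibitem[Be]{Be} J. Bell, An undecidable problem in dynamics, arXiv:2610.22123.

\bibitem[BB]{BB} M. Bhargava and A. Burungale, A Diophantine definition of $\Z$ in $\Q$, arXiv:2611.16130.

\bibitem[BS]{BS} A. Bhatnagar and L. Szpiro, Very ample polarized self maps extend to projective space, J. Algebra \textbf{351} (2012), 251--253.

\bibitem[De]{De} J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem[Fa]{Fa} N. Fakhruddin, Questions on self maps of algebraic varieties, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[Fe]{Fe} D. Ferrand, Conducteur, descente et pincement, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[JL]{JL} Z. Jiang and Y. Luo, Varieties admitting polarized Galois endomorphisms, arXiv:2610.05248.

\bibitem[Ke]{Ke} A. B. Kempe, On a general method of describing plane curves of the $n$th degree by linkwork, Proc. London Math. Soc. \textbf{7} (1876), 213--216.

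\bibitem[LM]{LM} Y. Luo and S. Meng, Totally invariant subvarieties of $\mathbf P^n$, arXiv:2610.10103.

\bibitem[Ma]{Ma} Yu. Matiyasevich, Hilbert's tenth problem, MIT Press, 1993.

\bibitem[MY]{MY} Y. Matsuzawa and S. Yoshikawa, Totally invariant subsets of endomorphisms of projective space, arXiv:2611.36041.

\bibitem[MZ]{MZ} S. Meng and D.-Q. Zhang, Building blocks of polarized endomorphisms of normal projective varieties, Adv. Math. \textbf{325} (2018), 243--273.

\bibitem[MZZ]{MZZ} S. Meng, D.-Q. Zhang and G. Zhong, Non-isomorphic endomorphisms of Fano threefolds, Math. Ann. \textbf{383} (2022), 1567--1596.

\bibitem[NZ]{NZ} N. Nakayama and D.-Q. Zhang, Polarized endomorphisms of complex normal varieties, Math. Ann. \textbf{346} (2010), 991--1018.

\bibitem[OAI]{OAI} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Po1]{Po1} B. Poonen, Automorphisms mapping a point into a subvariety (with an appendix by M. Aschenbrenner), J. Algebraic Geom. \textbf{20} (2011), 785--794.

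\bibitem[Po2]{Po2} B. Poonen, Undecidable problems: a sampler, arXiv:1204.0299.

\bibitem[Ri]{Ri} J. F. Ritt, Permutable rational functions, Trans. Amer. Math. Soc. \textbf{25} (1923), 399--448.

\bibitem[Ro]{Ro} J. Robinson, Definability and decision problems in arithmetic, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem[Yo]{Yo} S. Yoshikawa, Construction of log Calabi--Yau boundaries from int-amplified endomorphisms, arXiv:2610.09437.

\bibitem[Zh]{Zh} D.-Q. Zhang, Polarized endomorphisms of uniruled varieties (with an appendix by Y. Fujimoto and N. Nakayama), Compos. Math. \textbf{146} (2010), 145--168.

\bibitem[Zs]{Zs} S.-W. Zhang, Distributions in algebraic dynamics, Surveys in Differential Geometry \textbf{10}, International Press, 2006, 381--430.

\end{thebibliography}

\end{document}
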